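# A condensation proof of the product formula for steep tilings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bouttier, Chapuy and Corteel proved a hook-type product formula for pure steep domino tilings, counted by flips on each diagonal. We give a short, self-contained proof that works directly with dominoes. Superimposing two tilings and switching one path gives a recurrence whose solution is the product. The numerator and denominator factors come from the same identity. An appendix deduces the formulas for mixed, free and periodic boundaries.

## 1. The theorem

Fix $L=2\ell$ and a word $w\in\{+,-\}^L$, whose letters we also read as $\pm1$. Put $\varepsilon_m=(-1)^{m+1}$.

*Diagonal $m$* is the set of unit lattice squares centred on the line $x-y=m$, ordered from south-west to north-east. A domino lies in *layer $m$* if its squares are on diagonals $m-1$ and $m$. It is *regular* if it is horizontal and $\varepsilon_mw_m=1$, or vertical and $\varepsilon_mw_m=-1$.

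Number the squares of diagonal $m$ consecutively as $(m,k)$, $k\in\mathbb Z+\frac12$, so that regular dominoes join squares with the same $k$. The dominoes of layer $m$ are then
$$(m-1,k)(m,k)\ \text{ (regular)},\qquad (m-1,k)(m,k-\varepsilon_mw_m)\ \text{ (irregular)}.\tag{1}$$

A *steep tiling with asymptotic data $w$* is a set of disjoint dominoes in layers $1,\dots,L$ that covers diagonals $1,\dots,L-1$, such that:

- all but finitely many dominoes are regular;
- far enough north-east only odd layers are used, and far enough south-west only even layers are used.

This is the definition of [1], where the dominoes of odd layers are called north- or east-going. The tiling is *pure* if the covered squares of diagonal $0$, and those of diagonal $L$, form half-lines. Tilings are counted up to translation along $(1,1)$.

Let *ribbon $m$* be the half-infinite staircase of regular dominoes $(m-1,k)(m,k)$ with $\varepsilon_mk>0$. Ribbons $1,\dots,L$ form the *minimal tiling* $T_0$. A *flip* rotates two dominoes filling a $2\times2$ block. It is *on diagonal $m$* if the centre of the block lies on $x-y=m$. Finally, put
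$$\varphi_{ij}(z)=\begin{cases}1+z&\text{if } j-i\text{ is odd},\\ (1-z)^{-1}&\text{if } j-i\text{ is even}.\end{cases}$$

**Theorem 1** ([1, Theorems 2 and 3]). *Count the pure steep tilings with asymptotic data $w$, letting $x_m$ mark the flips on diagonal $m$ in a shortest flip sequence from $T_0$. These numbers do not depend on the sequence, and the generating function is*
$$\prod_{\substack{i<j\\ w_i=+,\ w_j=-}}\varphi_{ij}(x_ix_{i+1}\cdots x_{j-1}).$$

Setting every $x_m=q$ counts by the total number of flips.

### Previous proofs

The word $(+-)^\ell$ gives the Aztec diamond theorem of Elkies, Kuperberg, Larsen and Propp [4], with Stanley's weights. The limit of $+^\ell-^\ell$ gives the pyramid partition formula, conjectured by Kenyon and Szendrői and proved by Young [9, 10].

For general $w$, the proofs I know all encode a tiling as a sequence of interlacing partitions, and then use two ingredients.

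1. Height functions identify flip counts with sizes of partitions. For this step [1] refers to the argument of [4], and [3] refers to Propp's lattice theorem [8].
2. The layers are reordered using the commutation relations of vertex operators, that is, the one-variable skew Cauchy and dual Cauchy identities. These are quoted in [1].

The most elementary version is that of Betea, Boutillier, Bouttier, Chapuy, Corteel and Vuletić [2]. It proves the two identities by two different local bijections, one for the denominator factors and one for the numerator factors, and composes them in a growth diagram.

### What is new

To my knowledge, the proof below is new. It replaces the first ingredient by a short walk across the strip (Lemma 2), and the second by one involution on pairs of tilings (Proposition 3). It uses no partitions, height functions, operators, determinants or Cauchy identities. The layers are never reordered, so no model other than domino tilings is needed. Sections 2 and 3 contain the whole proof and quote no result on tilings.

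The involution is Kuo's graphical condensation [7], which he applied to Aztec diamonds and boxed plane partitions. We reprove it in the form needed. Related bilinear recurrences have been used for plane partitions in [5, 6]. The new observation is that if one condenses at the tips of the two outermost ribbons, every region that appears is a translate of a strip of the same kind.

The labels and layer weights below are those of [1, 3]. The walk adapts the folklore staircase argument for finding a flip in a tiled rectangle.

## 2. Counting flips

Given a steep tiling, label each square of diagonals $0,\dots,L$ by $\bullet$ if its domino lies in an even layer, and by $\circ$ if it lies in an odd layer. Uncovered squares of diagonal $0$ are assigned to layer $0$, and those of diagonal $L$ to layer $L+1$. Every diagonal then begins with infinitely many $\bullet$ and ends with infinitely many $\circ$.

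Let $n_m$ be the number of *inversions* on diagonal $m$, that is, pairs consisting of a $\circ$ and a later $\bullet$. The tiling is pure exactly when $n_0=n_L=0$. If $d_m$ is the number of irregular dominoes in layer $m$, then
$$n_m-n_{m-1}=w_md_m.\tag{2}$$
Indeed, an even layer $m$ matches the $\bullet$'s of diagonal $m-1$, in order, with those of diagonal $m$. By (1), it moves $d_m$ of them by one step $w_m$ and fixes the rest. Performed one at a time, foremost first, each move changes the number of inversions by $w_m$. An odd layer moves $d_m$ of the $\circ$'s by $-w_m$, with the same effect.

A block on diagonal $m$ consists of two consecutive squares $b<c$ of that diagonal and their common neighbours on diagonals $m\pm1$. Flipping it exchanges the different labels of $b$ and $c$ and changes no other label. So a flip on diagonal $m$ changes $n_m$ by $\pm1$ and fixes every other $n_i$. The flips that increase $n_m$ are those called ascendent in [1].

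**Lemma 2.** *Every pure tiling can be reached from $T_0$ by flips, and every shortest sequence has exactly $n_m$ flips on diagonal $m$.*

*Proof.* At least $n_m$ flips on diagonal $m$ are needed. A tiling without inversions has only regular dominoes by (2), so it is $T_0$ up to translation. It therefore suffices to show that a tiling with an inversion has a flip that removes one.

Call a block *inverted* if $b,c$ are labelled $\circ,\bullet$. Start from any inverted block, say on diagonal $m$. The dominoes covering $b$ and $c$ lie in different layers. If both are inside the block, flip them.

Otherwise one of them, $D$, leaves the block. It covers a square $t'$ on a diagonal $m'=m\pm1$. Let $t$ be the square of the block on diagonal $m'$. The only possible partners of $t$ in the layer of $D$ are $b$ and $c$, and neither is available. Hence $t$ and $t'$ have opposite labels. If $D$ covers $b$, then $t'$ is a $\circ$ just before $t$. If $D$ covers $c$, then $t'$ is a $\bullet$ just after $t$.

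In both cases $t,t'$ span an inverted block on diagonal $m'$, and this block contains $D$. Repeat the argument there. Only the other domino can leave the new block, so the walk continues across the strip in the same direction. It cannot reach diagonal $0$ or $L$, which have no inversions. So it stops at a flip. ∎

Give each irregular domino of layer $m$ the weight $a_m$, and each regular domino the weight $1$. Under the substitution
$$a_m=(x_mx_{m+1}\cdots x_L)^{w_m},\tag{3}$$
equation (2) turns the weight $\prod a_m^{d_m}$ of a pure tiling into $\prod x_m^{n_m}$. The substitution is injective on monomials. It sends $a_ia_j$ to $x_i\cdots x_{j-1}$ when $i<j$ and $(w_i,w_j)=(+,-)$. So Theorem 1 will follow once we show that the total weight $Z$ of the pure tilings is
$$Z=\prod_{1\le i<j\le L}f_{ij},\qquad f_{ij}=\begin{cases}\varphi_{ij}(a_ia_j)&\text{if }(w_i,w_j)=(+,-),\\ 1&\text{otherwise.}\end{cases}\tag{4}$$

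Here $Z$ is a formal power series with constant term $1$. Indeed, the weight of a tiling determines its flip distance from $T_0$, and each tiling admits only finitely many flips.

## 3. The recurrence

In this section, a *tiling* of a set of squares means a domino tiling in which all but finitely many dominoes belong to $T_0$. Translation along $(1,1)$ preserves this condition and preserves weights.

Let $R_{ij}$ be the region covered by ribbons $i,\dots,j$. It consists of the full diagonals $i,\dots,j-1$ and two *rims*, which are half-lines of diagonals $i-1$ and $j$. Shifting both rims by the same amount therefore translates the whole region.

Let $Z_{ij}$ be the total weight of the tilings of $R_{ij}$. By Lemma 2, $Z_{1L}=Z$. Tilings of $R_{ij}$ extend to $R_{1L}$ by adding ribbons, so each $Z_{ij}$ is a power series with constant term $1$. A single ribbon has only one tiling, so $Z_{ii}=1$. Put $Z_{i+1,i}=1$ for the empty region.

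**Proposition 3.** *For $i<j$,*
$$Z_{ij}\,Z_{i+1,j-1}=f_{ij}\,Z_{i+1,j}\,Z_{i,j-1}.$$

The products $\prod_{i\le i'<j'\le j}f_{i'j'}$ satisfy the same recurrence and initial conditions. So the proposition gives (4) by induction on $j-i$.

*Proof.* Write $R=R_{ij}$. Name the squares along its two sides, counting from the tips of the outer ribbons:
$$u_h=\bigl(i-1,\varepsilon_i(h+\tfrac12)\bigr),\quad v_h=\bigl(i,\varepsilon_i(h+\tfrac12)\bigr),$$
$$u'_h=\bigl(j,\varepsilon_j(h+\tfrac12)\bigr),\quad v'_h=\bigl(j-1,\varepsilon_j(h+\tfrac12)\bigr).$$
The rims are $\{u_h:h\ge0\}$ and $\{u'_h:h\ge0\}$. By (1), the neighbours of $u_h$ in $R$ are $v_h$ and $v_{h-w_i}$, and those of $u'_h$ are $v'_h$ and $v'_{h+w_j}$.

Suppose $w_i=-$. An irregular domino $u_hv_{h+1}$ would force $u_{h+1}v_{h+2}$, and so on forever, which is not allowed. So every tiling contains ribbon $i$. Hence $Z_{ij}=Z_{i+1,j}$, and likewise $Z_{i,j-1}=Z_{i+1,j-1}$, which proves the recurrence. The case $w_j=+$ is symmetric.

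Now let $(w_i,w_j)=(+,-)$. The possible dominoes of layer $i$, with their weights, form the chain
$$v_{-1}\overset{a_i}{\text{——}}u_0\overset{1}{\text{——}}v_0\overset{a_i}{\text{——}}u_1\overset{1}{\text{——}}v_1\overset{a_i}{\text{——}}u_2\ \cdots$$
Layer $j$ looks the same, with primes and with weight $a_j$. Dropping the index $0$, let $X=\{u,v,u',v'\}$ be the four squares of the two tips. For $I\subseteq X$, let $M(I)$ be the total weight of the tilings of $R\setminus I$.

**Step 1: deleting squares at a tip.** The chain shows the effect of each deletion on the side of layer $i$.

| Deleted | Forced dominoes | What remains | Weight |
|---|---|---|---|
| $u,v$ | $u_hv_h$ for $h\ge1$ | ribbon removed | $1$ |
| $u$ | none | rim shifted by $\varepsilon_i$ | $1$ |
| $v$ | $u_0v_{-1}$, and $u_hv_h$ for $h\ge1$ | ribbon removed, new rim shifted by $-\varepsilon_i$ | $a_i$ |

In the last row the new rim is $\{v_h:h\le-2\}$, whereas that of $R_{i+1,j}$ is $\{v_h:h\le-1\}$. The same table holds on the other side, with $\varepsilon_j$ and $a_j$. Thus
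$$M(\emptyset)=Z_{ij},\quad M(X)=Z_{i+1,j-1},\quad M(u,v)=Z_{i+1,j},\quad M(u',v')=Z_{i,j-1}.\tag{5}$$

We have $\varepsilon_j=-\varepsilon_i$ if $j-i$ is odd, and $\varepsilon_j=\varepsilon_i$ if $j-i$ is even. So in each of the next four cases both rims shift by the same amount:
$$\begin{aligned}
j-i\text{ odd:}&\quad M(u,v')=a_jZ_{i,j-1},&& M(v,u')=a_iZ_{i+1,j};\\
j-i\text{ even:}&\quad M(u,u')=Z_{ij},&& M(v,v')=a_ia_jZ_{i+1,j-1}.
\end{aligned}\tag{6}$$

**Step 2: switching a path.** Put $(r,s)=(u',v')$ if $j-i$ is odd, and $(r,s)=(v',u')$ if $j-i$ is even. Then $u,r$ have one chessboard colour and $v,s$ have the other. We claim that
$$M(\emptyset)\,M(X)=M(u,v)\,M(r,s)+M(u,s)\,M(v,r).\tag{7}$$

Let $I$ be $\emptyset$, $\{u,v\}$ or $\{u,s\}$. Superimpose a tiling of $R\setminus I$ and a tiling of $R\setminus(X\setminus I)$, drawing each domino as the segment joining the centres of its squares. The squares of $X$ are covered once and all others twice. The two tilings differ in finitely many dominoes. So we see doubled segments, cycles, and two disjoint finite paths whose ends are the squares of $X$.

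The path $P$ from $u$ does not end at $r$. To see this, note that everything is drawn in the strip $i-1\le x-y\le j$, with $u$ and $u'$ on its two boundary lines. Join $v$ to the first line by a perpendicular segment. This segment crosses no domino segment and lands midway between $u_0$ and $u_1$, so on the $\varepsilon_i$ side of $u$. Likewise join $v'$ to the second line, on the $\varepsilon_j$ side of $u'$. For either parity, disjoint paths from $u$ to $r$ and from $v$ to $s$ would now meet the two lines in opposite orders. This is impossible in a planar strip.

So $P$ ends at $v$ or $s$. Its ends have opposite colours, so it has odd length, and its first and last dominoes come from the same tiling. In particular, if $I\ne\emptyset$, then $I$ is exactly the set of ends of $P$.

Exchange the two tilings along $P$. This turns $I=\emptyset$ into the set of ends of $P$, and turns $I\neq\emptyset$ into $\emptyset$. The superposition is unchanged, so the exchange is a weight-preserving involution. This proves (7).

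**Step 3: conclusion.** Substituting (5) and (6) into (7) gives
$$Z_{ij}Z_{i+1,j-1}=Z_{i+1,j}Z_{i,j-1}+a_ia_j\cdot\begin{cases}Z_{i+1,j}Z_{i,j-1}&\text{if } j-i\text{ is odd},\\ Z_{ij}Z_{i+1,j-1}&\text{if } j-i\text{ is even}.\end{cases}$$
The first case gives the factor $1+a_ia_j$, and the second gives $(1-a_ia_j)^{-1}$. ∎

This completes the proof of Theorem 1.

For $w=(+-)^\ell$ and all $a_m=1$, Proposition 3 reduces to Kuo's recurrence $A_\ell A_{\ell-2}=2A_{\ell-1}^2$ for the number of tilings of the Aztec diamond.

## Appendix. The other boundary conditions

Nothing here is needed for Theorem 1. We show that the companion formulas of [1] follow from (4). The walk again replaces height functions, and the commutation relations become a corollary of (4). The final reflection and rotation arguments follow the strategy of [1, Sections 5.3 and 6].

The *free* case allows all steep tilings, and the *mixed* case requires $n_0=0$. On a free boundary one also allows *boundary flips*, which rotate a domino of the outermost layer about its inner square onto an uncovered square. Such a flip again exchanges two consecutive labels. In the *cylindric* case, diagonals $0$ and $L$ carry the same sequence of labels and are glued together.

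Let $A=(a_i)_{w_i=+}$ and $B=(a_j)_{w_j=-}$. Each variable, also after rescaling, remembers the parity of its layer. Write $\varphi(cc')$ for $1+cc'$ if the parities of $c,c'$ differ, and for $(1-cc')^{-1}$ otherwise. For families $C,C'$ put
$$H(C,C')=\prod_{c\in C,\ c'\in C'}\varphi(cc'),\qquad G(C)=\prod_{c\in C}\frac1{1-c}\prod_{\{c,c'\}\subseteq C}\varphi(cc'),$$
where the last product is over unordered pairs of distinct members.

**Theorem 4** ([1, Sections 5.3 and 6]). *With $Z$ as in (4) and the substitution (3), the generating functions by flips on each diagonal are*
$$\begin{aligned}
\text{mixed:}&\quad Z\,G(A),\\
\text{free:}&\quad Z\,G(A)\prod_{k\ge1}\frac{G\bigl(y^k(A\cup B)\bigr)}{1-y^k},&& y=x_0x_1\cdots x_L,\\
\text{cylindric, } w \text{ not constant:}&\quad Z\prod_{k\ge1}\frac{H(y^kA,B)}{1-y^k},&& y=x_1\cdots x_L.
\end{aligned}$$

*Proof.* Call a sequence of labels a *state* if the number of $\bullet$'s with $k>0$ is finite and equals the number of $\circ$'s with $k<0$. Translate each tiling so that diagonal $0$ is a state. Then every diagonal is a state.

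Let $\varnothing$ be the state without inversions. Every state $\alpha$ is obtained from $\varnothing$ by advancing the $r$-th last $\bullet$ by $\lambda_r$ steps, for a unique partition $\lambda$. It has $n(\alpha)=\sum\lambda_r$ inversions.

**Flips.** We check that the walk of Lemma 2 still stops. An inverted block on a free boundary has only one domino to consider. If that domino is inside the block, a boundary flip applies, and this is always so when the walk arrives from the interior. Otherwise the walk proceeds inward as before.

On the cylinder, consider an inverted block with $b=(m,k)$. Let $N_\circ$ count the $\circ$'s up to and including $b$, and let $N_\bullet$ count the $\bullet$'s after $b$. Then
$$N_\circ-N_\bullet=k+\tfrac12,\qquad 1\le N_\circ N_\bullet\le n_m.$$
Crossing an odd layer preserves $N_\circ$, and crossing an even layer preserves $N_\bullet$.

A walk towards larger $m$ uses vertical dominoes in odd layers and horizontal dominoes in even layers. By (1), crossing layer $m$ fixes $k$ if $w_m=-$, and changes it by $-\varepsilon_m$ if $w_m=+$. So $N_\circ+N_\bullet$ is unchanged at each $-$ and increases at each $+$. In the other direction the two signs exchange roles. As $w$ contains both signs and the $n_m$ are bounded, the walk stops.

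So in all three cases the required weight is $\prod x_m^{n_m}$, which equals $y^{n_0}\prod a_m^{d_m}$ by (2). We compute with power series in $y$ and the $a_m$. The final substitution is injective on the monomials that occur.

**Reordering layers.** Let $U(a)$ be the matrix indexed by states whose $(\alpha,\beta)$ entry is the weight of a $+$ layer, of the parity of $a$, leading from $\alpha$ to $\beta$. The entry is $0$ if no such layer exists. By (1), a $-$ layer has matrix $V(a)=U(a)^{\mathsf T}$.

For a product $W$ of such matrices, let $\Phi(W)$ be the product of $\varphi(aa')$ over all factors $U(a)$ standing to the left of a factor $V(a')$. Formula (4) says that $W_{\varnothing\varnothing}=\Phi(W)$. This holds for any sequence of parities, since we may insert identity factors $U(0)$.

We claim that $W/\Phi(W)$ does not depend on the order of the factors. Let $\Delta$ be the difference of its values for two orders. Add even layers $U(t_1)\cdots U(t_N)$ on the left and $V(s_N)\cdots V(s_1)$ on the right. The new factors of $\Phi$ are the same for both orders, so
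$$\sum_{\alpha,\beta}e_\alpha(t)\,\Delta_{\alpha\beta}\,e_\beta(s)=0,\qquad e_\alpha(t)=\bigl(U(t_1)\cdots U(t_N)\bigr)_{\varnothing\alpha}.$$
The polynomial $e_\alpha$ is homogeneous of degree $n(\alpha)$. For $N\ge n(\alpha)$, its lexicographically leading monomial is $\prod_r t_1\cdots t_{\lambda_r}$, obtained by moving each $\bullet$ as early as possible. This monomial determines $\alpha$. So the $e_\alpha$ of each degree at most $N$ are linearly independent. Since $N$ is arbitrary, $\Delta=0$.

Hence the $U$'s commute, the $V$'s commute, and we may write $U(C)$ and $V(C)$ for products over a family. Moreover
$$U(C)V(C')=H(C,C')\,V(C')U(C),$$
and the matrix of the whole strip is $Z\,V(B)U(A)$.

**Summing over a boundary.** Let $\mathbf 1$ be the all-ones column. The labels that a given layer can move form finitely many finite runs and one infinite run. A run of length $h$ contributes a factor $1+a+\dots+a^h$ to the row sum of both $U(a)$ and $V(a)$. The infinite run contributes $(1-a)^{-1}$ for $U(a)$ and $1$ for $V(a)$. So $U(a)\mathbf 1=(1-a)^{-1}V(a)\mathbf 1$, and by induction
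$$U(C)\mathbf 1=G(C)\,V(C)\mathbf 1.$$
Row $\varnothing$ of $V(C)$ is that of the identity matrix. The mixed generating function is therefore $Z\,(V(B)U(A)\mathbf 1)_\varnothing=Z\,G(A)$.

Let $Q$ be the diagonal matrix with entries $y^{n(\alpha)}$. By (2), $U(C)Q=QU(yC)$. The free and cylindric generating functions are $Z\,G(A)\,F(A\cup B)$ and $Z\,K(A)$, where
$$F(C)=\mathbf 1^{\mathsf T}QV(C)\mathbf 1,\qquad K(C)=\operatorname{tr}\bigl(QV(B)U(C)\bigr).$$
Transposing the first expression and rotating the second gives
$$F(C)=\mathbf 1^{\mathsf T}QU(yC)\mathbf 1=G(yC)\,F(yC),$$
$$K(C)=\operatorname{tr}\bigl(QU(yC)V(B)\bigr)=H(yC,B)\,K(yC).$$
Now iterate. As $k\to\infty$, both $F(y^kC)$ and $K(y^kC)$ tend coefficientwise to $\operatorname{tr}Q=\prod_{h\ge1}(1-y^h)^{-1}$. For $K$, this uses that $V(B)$ has all diagonal entries equal to $1$. ∎

**Remark.** Setting all $x_m=q$ gives Theorems 4 and 5 of [1], with one correction. In the one-variable free formula of Theorem 4, as printed in the arXiv version consulted, the exponent of $q$ inside $\varphi_{i,j}$ should be larger by $2\ell+1$ when $w_i\ne w_j$. For $w=(-,+)$ there are three tilings at flip distance $2$, while the printed expression gives four. The multivariate formula in [1, Section 5.3] agrees with ours.
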